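\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\MCGh}{\mathcal{MCG}^{\rm hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wt}{\widetilde}

\title[Countable groups and hyperbolic $n$-manifolds]{Countable groups are mapping class groups\\ of hyperbolic $n$-manifolds for every $n\geqslant 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic manifolds, mapping class groups, rigidity, pseudo-isotopy.}

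\begin{document}

\begin{abstract}
Given a countable group $G$ and an integer $n\geqslant5$, we construct a hyperbolic $n$-manifold $M$ that realizes $G$ simultaneously as its isometry group, as its topological mapping class group, and as $\Out(\pi_1(M))$. For $n=4$ we obtain the same result with homotopy classes of homeomorphisms in place of isotopy classes.
\end{abstract}

\maketitle

\section*{Introduction}

Hyperbolic manifolds in this paper are complete, connected and orientable, and have no boundary unless one is mentioned. We write $\Isom(M)$ for the isometry group of $M$, and $\MCG(M)$ and $\MCGh(M)$ for the groups of self-homeomorphisms of $M$ modulo isotopy and modulo homotopy. Orientation-reversing maps are always allowed. There are natural homomorphisms
\[
\Isom(M)\longrightarrow\MCG(M)\longrightarrow\MCGh(M)\longrightarrow\Out(\pi_1(M)).
\]
Frigerio and Martelli \cite{FM} showed that in dimension $3$ these four groups can all be made isomorphic to any given countable group. We extend their theorem to higher dimensions.

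\begin{teo}\label{main}
Let $G$ be a countable group and let $n\geqslant5$. Then some hyperbolic $n$-manifold $M$ satisfies
\[
G\cong\Isom(M)\cong\MCG(M)\cong\Out(\pi_1(M)).
\]
\end{teo}

The statement is false for $n=2$ and $G$ trivial, because every orientable surface has an orientation-reversing homeomorphism. So the only undecided dimension is $4$. There we prove everything except that homotopy implies isotopy. The following more precise result contains Theorem~\ref{main}.

\begin{teo}\label{precise}
For each $n\geqslant4$ there is a hyperbolic $n$-manifold $M_0$ with finitely presented fundamental group and with the following property. For every countable group $G$ there are continuum many covers $M$ of $M_0$, with pairwise non-isomorphic fundamental groups, such that:
\begin{enumerate}
\item $\Isom(M)$ is isomorphic to $G$ and acts freely on $M$;
\item the maps $\Isom(M)\to\MCGh(M)\to\Out(\pi_1(M))$ are isomorphisms;
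\item if $n\geqslant5$, the map $\MCG(M)\to\MCGh(M)$ is an isomorphism.
\end{enumerate}
\end{teo}

Adding the known cases $n=2$ \cite{Wi,Al} and $n=3$ \cite{FM}, we get:

\begin{cor}
For every $n\geqslant2$, every countable group is the full isometry group of a hyperbolic $n$-manifold.
\end{cor}

\subsection*{Related results}
Every finite group is the isometry group of a closed hyperbolic $n$-manifold. This is due to Kojima \cite{Ko} for $n=3$ and to Belolipetsky and Lubotzky \cite{BeLu} for general $n$. Belolipetsky and Cheetham-West \cite{BCW} have recently obtained arithmetic examples. For arbitrary countable groups, the results we know of are confined to dimension $3$ \cite{FM} and to dimension $2$, where the theorem of Winkelmann \cite{Wi} and Allcock \cite{Al} was refined by Aougab, Patel and Vlamis \cite{APV}.

Closed manifolds do not yield Theorem~\ref{main} even for finite groups. Indeed, the mapping class group of a closed hyperbolic $n$-manifold is infinite for $n>10$ by Farrell and Jones \cite{FJ}. Budney and Gabai \cite{BG} proved the same for $n=4$. We use non-compactness to push such exotic homeomorphisms off to infinity.

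Our manifolds are infinite, higher-dimensional versions of the books of $I$-bundles of $3$-manifold theory (see \cite{AC}). Their spines are non-compact analogues of the simple thick hyperbolic P-manifolds whose Mostow rigidity was proved by Lafont \cite{La}. From his work we take the principle that triple branching makes the pieces of the spine recognizable. The general plan, with a combinatorial object that prescribes a gluing of blocks, is that of \cite{FM}. The two main tools used there, rigidity of maximally parabolic Kleinian groups and an isotopy theorem for end-irreducible manifolds, are specific to dimension $3$ and have to be replaced.

\subsection*{Sketch of the proof}
We fix a compact hyperbolic $(n-1)$-manifold with geodesic boundary, the \emph{page}. We glue infinitely many pages in threes along their boundary components, following a \emph{pattern} with automorphism group $G$. The resulting complex $X$ is the spine of a hyperbolic $n$-manifold $M$, in which the pages meet at angles $2\pi/3$.

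The group $\pi_1(M)$ is infinitely generated, but a finiteness theorem for embeddings into word-hyperbolic groups shows that its automorphisms come from quasi-isometries of $\wt X$. The action on compactly supported cohomology then shows that they permute the pages, and hence come from $G$.

Next, the cyclic order in which three pages meet forces a homeomorphism homotopic to the identity to be homotopically trivial near infinity. By topological rigidity it agrees, on any given compact set, with the end of a compactly supported pseudo-isotopy. The obstruction to turning this pseudo-isotopy into an isotopy is carried by loops, and our patterns allow all loops to be moved towards infinity.

Section~\ref{s:constr} contains the construction. Section~\ref{s:scheme} reduces Theorem~\ref{precise} to three propositions, which are proved in Sections~\ref{s:patterns}, \ref{s:rigid} and~\ref{s:isotopy}.

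\section{From patterns to hyperbolic manifolds}\label{s:constr}

We fix $n\geqslant4$ and set $d=n-1$.

\subsection{Pages and patterns}
Our only building block is provided by the following result, proved in Subsection~\ref{ss:page}.

\begin{prop}\label{page}
There is a compact hyperbolic $d$-manifold $P$ with geodesic boundary, having $k\geqslant5$ boundary components $\Sigma_1,\dots,\Sigma_k$, such that:
\begin{enumerate}
\item distinct boundary hyperplanes of its universal cover $\wt P\subset\HH^d$ are at distance greater than $2$;
\item the identity is the only isometry of $P$ that maps each $\Sigma_j$ to itself.
\end{enumerate}
\end{prop}

Set $H=\pi_1(P)$. The stabilizers in $H$ of the boundary hyperplanes of $\wt P$ are the \emph{boundary subgroups}. They are non-abelian. A non-trivial element of $H$ preserves at most one boundary hyperplane, since otherwise it would fix a common perpendicular. In particular, $H$ itself preserves none.

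\begin{defn}
A \emph{pattern} is a countable set $\Omega$ with a \emph{type} function $\Omega\to\Z/3$ and, for each \emph{colour} $j\in\{1,\dots,k\}$, a partition of $\Omega$ into triples, called \emph{$j$-bindings}. Each binding must contain one element of each type, and the bipartite incidence graph of elements and bindings must be connected.

The pattern is \emph{loose} if the subgraph $\mathcal F$ spanned by $\Omega$ and by the bindings of colour at least $4$ is a forest.

An \emph{isomorphism} of patterns is a pair $(a,\tau)$, where $\tau$ is a permutation of the colours and $a\colon\Omega\to\Omega'$ is a bijection that takes $j$-bindings to $\tau(j)$-bindings. It need not preserve types.
\end{defn}

We denote by $s_j\omega$ the element of the $j$-binding of $\omega$ whose type exceeds that of $\omega$ by one.

\subsection{The manifold of a pattern}
The metric $\cosh^2(t)\,g_P+dt^2$ on $P\times\R$ is hyperbolic. Let $\delta(x)$ be the distance from $x\in P$ to $\partial P$, and set
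\[
Q=\{(x,t)\in P\times\R:\ \tanh|t|\leqslant\sqrt3\,\sinh\delta(x)\}.
\]
The region $\delta\leqslant1$ is a collar of $\partial P$, and the inequality is automatic where $\delta\geqslant 0.6$. Over the collar of $\Sigma_j$, the ratio $\tanh t/\sinh\delta$ is the tangent of the angular coordinate around $\Sigma_j\times0$. So for each $j$ the set $Q$ has two totally geodesic faces $F_j^+$ and $F_j^-$, which meet along $\Sigma_j\times0$ at angle $2\pi/3$. The reflection $t\mapsto-t$ exchanges them. Faces with different indices $j$ are at distance at least $0.8$.

Given a pattern $\Omega$, let $M(\Omega)$ be the quotient of $\Omega\times Q$ by
\[
(\omega,x,t)\sim(s_j\omega,x,-t)\qquad\text{for }(x,t)\in F_j^+ .
\]
Around each copy of $\Sigma_j$ there are three dihedral angles $2\pi/3$, and the gluings restrict to the identity on $\Sigma_j$. Hence $M(\Omega)$ is locally isometric to $\HH^n$. It is connected, and it is orientable because the gluing maps reverse orientation. A closed ball of radius $1/4$ meets at most three copies of $Q$ and $|t|$ is bounded on it, so it is compact. Thus $M(\Omega)$ is complete. The type function makes $M(\Omega)$ a cover of the manifold $M_0$ of the three-element pattern $\Z/3$.

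Stretching along the collar lines identifies $Q$ with $P\times\R$. We obtain the topological description
\begin{equation}\label{model}
M(\Omega)=(\Omega\times P\times\R)/\!\sim,\qquad
(\omega,x,t)\sim(s_j\omega,x,-t)\ \text{ for }x\in\Sigma_j,\ t\geqslant0 .
\end{equation}
Each $j$-binding gives rise here to the product of $\Sigma_j$ with an infinite tripod. The manifold $M(\Omega)$ deformation retracts onto $X(\Omega)=\{t=0\}$, which consists of copies of $P$ glued in threes. In particular, $M_0$ has the homotopy type of a finite complex.

\begin{rem}
If the pages were glued in pairs we would get a product with $\R$, and the reflection of $\R$ would be homotopic but not isotopic to the identity. Gluing in threes removes this reflection, as the chiral block does in \cite{FM}.
\end{rem}

\subsection{The page}\label{ss:page}
We separate hyperplanes by a congruence condition, as Millson did in \cite{Mi}. We then control isometries by a second congruence condition, in the spirit of \cite[Section 4]{BeLu}.

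\begin{proof}[Proof of Proposition~\ref{page}]
Realize $\HH^d$ by means of the form $-\sqrt2x_0^2+x_1^2+\dots+x_d^2$. The isometries with entries in $\Z[\sqrt2]$ that are congruent to the identity modulo $4$ form a cocompact lattice. Let $v=(0,1,0,\dots,0)$, and let $\gamma$ be an element of this lattice with $\gamma v\neq v$. Then $\alpha=\langle v,\gamma v\rangle-1$ lies in $4\Z[\sqrt2]$. The Galois conjugate form is positive definite, so $-2\leqslant\bar\alpha<0$. Since $\alpha\bar\alpha$ is a non-zero multiple of $16$, we get $|\alpha|\geqslant8$ and $|\langle v,\gamma v\rangle|\geqslant7>\cosh2$. Distinct translates of the hyperplane $v^\perp$ are therefore at distance greater than $2$.

Let $\wt P$ be the closure of a complementary region of these translates, and let $\Delta$ be its stabilizer in the whole of $\Isom(\HH^d)$. Then $\Delta$ acts cocompactly on $\wt P$, and contains a cocompact lattice of each boundary hyperplane. Let $\mathcal N$ be the set of outward unit normals to the boundary hyperplanes. Cocompactness shows that $\wt P$ is not a half-space, so $\mathcal N$ contains two independent vectors $u,u'$. The lattice of $u^\perp$ acts irreducibly on $u^\perp$, and the stabilizer of $u'$ in it is finite. Hence $\mathcal N$ is infinite and spans $\R^{d+1}$. As $\mathcal N$ is discrete, so is $\Delta$. It follows that $\Delta$ is finitely generated, has finitely many conjugacy classes of torsion elements, and has finitely many orbits in $\mathcal N$.

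Choose a basis contained in $\mathcal N$, and five distinct vectors of $\mathcal N$. There is a finitely generated ring $R\subset\R$ that contains all entries of elements of $\Delta$ and of $\mathcal N$, and in which the following are invertible:
\begin{itemize}
\item the number $2$ and the determinant of the basis;
\item some entry of each difference of two of the five vectors;
\item some entry of $\gamma-1$, for one $\gamma$ in each non-trivial conjugacy class of torsion elements.
\end{itemize}
Let $\mathfrak m$ be a maximal ideal of $R$. The field $R/\mathfrak m$ is finite, so the kernel $H$ of $\Delta\to\mathrm{GL}_{d+1}(R/\mathfrak m)$ has finite index. It is torsion-free and preserves orientation. Set $P=\wt P/H$.

The components of $\partial P$ correspond to the $H$-orbits in $\mathcal N$, and vectors in the same orbit are congruent modulo $\mathfrak m$. Hence $k\geqslant5$. An isometry of $P$ that preserves every boundary component lifts to an element of $\Delta$ that fixes our basis modulo $\mathfrak m$. This element lies in $H$, so the isometry is trivial.
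\end{proof}

Actions on trees are always simplicial and without inversions, and the trivial group counts as cyclic.

\begin{lemma}\label{fix}
Let $H$ act on a tree, and suppose that each edge stabilizer is cyclic or is contained in a boundary subgroup. Then $H$ fixes a vertex.
\end{lemma}

\begin{proof}
Otherwise some $h\in H$ translates along an axis \cite[I.6.5]{Se}. Let $m$ be the midpoint of an edge of this axis and let $E$ be its stabilizer. If $E$ preserves a boundary hyperplane of $\wt P$, call it $\Pi$. If not, let $\Pi\subset\wt P$ be the axis of the cyclic group $E$.

The ideal boundary $\mathcal L$ of $\wt P$ is the complement in $S^{d-1}$ of a family of open round balls with disjoint closures. An element of $H$ that fixes a point of one of these closures preserves the corresponding hyperplane. So when $\Pi$ is an axis, its endpoints lie in none of the closures.

In both cases $\mathcal L\setminus\partial\Pi$ is path connected. To see this, join two of its points by a circular arc that misses $\partial\Pi$, and replace each passage through a ball by a path in the boundary sphere of that ball. These spheres are connected because $d\geqslant3$, and the new path is continuous because their diameters tend to zero.

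Let $u$ be an equivariant map from $\wt P$ to the tree that is simplicial for some invariant triangulation. The group $E$ acts cocompactly on $u^{-1}(m)$, so this set lies in a metric neighbourhood $\Pi'$ of $\Pi$. Every $\xi\in\mathcal L\setminus\partial\Pi$ has a neighbourhood that meets $\wt P$ in a convex set disjoint from $\Pi'$. The map $u$ sends this convex set to one side of $m$. That side is a locally constant function of $\xi$, hence constant.

Fix $x\in\wt P$. For large $i$, the points $u(h^ix)$ and $u(h^{-i}x)$ lie far from $m$ and on opposite sides. If $h$ does not preserve $\Pi$, its two ideal fixed points lie in $\mathcal L\setminus\partial\Pi$, and we have a contradiction. If $h$ preserves $\Pi$, take a geodesic ray from $x$ to some $\xi\in\mathcal L\setminus\partial\Pi$. Only a bounded part of it lies in $\Pi'$, so for large $i$ its translates by $h^{\pm i}$ miss $u^{-1}(m)$. Then $h^i\xi$ and $h^{-i}\xi$ have opposite sides, again a contradiction.
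\end{proof}

\section{Scheme of the proof of Theorem~\ref{precise}}\label{s:scheme}

The proof has a combinatorial step, a group-theoretic step and a topological step.

\begin{prop}\label{A}
For every countable group $G$ there is a loose pattern with a free type-preserving action of $G$, whose automorphisms are exactly the pairs $(g,\id)$ with $g\in G$. There are continuum many isomorphism classes of such patterns.
\end{prop}

\begin{prop}\label{B}
Let $\Omega$ and $\Omega'$ be patterns. Up to conjugation, every isomorphism $\pi_1(X(\Omega))\to\pi_1(X(\Omega'))$ is induced by a map $(\omega,x)\mapsto(a\omega,\sigma x)$, where $(a,\tau)$ is an isomorphism of patterns and $\sigma$ is an isometry of $P$ with $\sigma(\Sigma_j)=\Sigma_{\tau(j)}$ for all $j$.
\end{prop}

\begin{prop}\label{C}
If $n\geqslant5$ and $\Omega$ is loose, every homeomorphism of $M(\Omega)$ that is homotopic to the identity is isotopic to the identity.
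\end{prop}

\begin{proof}[Proof of Theorem~\ref{precise}]
Take $\Omega$ from Proposition~\ref{A} and set $M=M(\Omega)$. The group $G$ commutes with each $s_j$, so it acts on $M$ by isometries. An element with a fixed point preserves a binding, and then fixes its three elements because it preserves types. So the action is free.

By Propositions~\ref{A}, \ref{B} and~\ref{page}(2), the composition $G\to\Isom(M)\to\Out(\pi_1(M))$ is onto. The second map is injective. Indeed, an isometry in its kernel has a lift to $\HH^n$ that centralizes $\pi_1(M)$, and so fixes its limit set pointwise. The lift then fixes pointwise the hyperplane spanned by any lifted page. Adjacent pages span different hyperplanes, so the lift is the identity.

Thus $G\cong\Isom(M)\cong\Out(\pi_1(M))$. The map $\MCGh(M)\to\Out(\pi_1(M))$ is injective because $M$ is aspherical. This proves (1) and (2), and (3) is Proposition~\ref{C}. Finally, non-isomorphic patterns give non-isomorphic fundamental groups by Proposition~\ref{B}.
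\end{proof}

\section{Patterns with assigned automorphism group}\label{s:patterns}

We construct a pattern with no symmetries and pass to a regular cover of it.

\subsection{A pattern on the integers}
Give $x\in\Z$ the type $x$ mod $3$. For $j=1,2,3$, let the $j$-bindings be the triples $\{x,x+1,x+2\}$ with $x\equiv j$ mod $3$.

We call the bindings of the other colours \emph{long}, and choose them one at a time. Enumerate the pairs $(x,j)$ with $x\in\Z$ and $4\leqslant j\leqslant k$. If $x$ is not yet in a $j$-binding when $(x,j)$ is reached, let $r\geqslant3$ bound the absolute values of $x$ and of all members of earlier long bindings. Create the $j$-binding $\{x,y,z\}$, where $y>4r$ and $z>4y$ have the two missing types. The result has two properties:
\begin{itemize}
\item[(a)] the distances between two members of a long binding are at least $3$, and no such distance occurs twice, in the same binding or in different ones;
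\item[(b)] the pattern is loose, because each new long binding has two members that lie in no earlier long binding.
\end{itemize}

\subsection{The cover}
\begin{proof}[Proof of Proposition~\ref{A}]
There are infinitely many $k$-bindings in $\Z$. So we can choose $c\colon\Z\to G$ such that every element of $G$ equals $c(x)^{-1}c(y)$ for some $x,y$ in a common $k$-binding. Set $\Omega=G\times\Z$, with types pulled back from $\Z$. For $g\in G$ and each $j$-binding $b$ of $\Z$, declare the following set to be a $j$-binding of $\Omega$:
\[
\{(g,x):x\in b\}\quad\text{if }j<k,\qquad\qquad\{(g\,c(x),x):x\in b\}\quad\text{if }j=k .
\]
The incidence graph is connected by the choice of $c$. It covers the incidence graph of $\Z$, so $\Omega$ is loose. The group $G$ acts freely by left multiplication, preserving types and colours.

Let $(a,\tau)$ be an automorphism of $\Omega$. By (a), two distinct elements of $\Omega$ lie in two common bindings exactly when they are of the form $(g,x)$ and $(g,x+1)$. Hence $a$ maps each line $g\times\Z$ isometrically onto a line. A $4$-binding lies in a line, because $4<k$. Its image has the same diameter, so by (a) it lies over the same triple of $\Z$. By (a) again, no non-trivial isometry of $\Z$ preserves this triple.

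Therefore $a$ covers the identity of $\Z$. Since no triple of $\Z$ has two colours, $\tau=\id$. As $a$ preserves types, it commutes with every $s_j$. By connectedness it is determined by the image of one element, so $a\in G$.

In the same way, an isomorphism $(a,\tau)$ between two patterns of this kind maps lines isometrically to lines. So the set of diameters of the $4$-bindings in the first copy of $\Z$ equals the set of diameters of the $\tau(4)$-bindings in the second. The choices of $z$ give continuum many possible sets for the colour $4$, and at most $k$ of them occur in one isomorphism class.
\end{proof}

\section{Rigidity results}\label{s:rigid}

\subsection{Books}\label{ss:books}
Let $S$ be a countable set with $k$ equivalence relations $\sim_j$, all with finite classes. The \emph{book} $Z(S)$ is the quotient of $S\times P$ in which $(c,x)$ is identified with $(c',x)$ whenever $x\in\Sigma_j$ and $c\sim_jc'$. For example, $X(\Omega)=Z(\Omega)$.

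A connected book is locally CAT$(-1)$ \cite[II.11]{BH}, hence aspherical. Its fundamental group is torsion-free and word-hyperbolic if $S$ is finite, and is an increasing union of such groups in general. In particular:
\begin{itemize}
\item[$(*)$] every non-abelian subgroup has trivial centralizer.
\end{itemize}
The universal cover consists of copies of $\wt P$ glued along boundary hyperplanes. We call these \emph{pages} and \emph{bindings} as well. Their incidence graph is a tree, on which the fundamental group acts. The stabilizer $H_p$ of a page $p$ is a copy of $H$, and the stabilizer of a binding is a boundary subgroup of each adjacent page. A non-trivial element fixes at most one binding, because the path between two bindings passes through two boundary hyperplanes of one page. Consequently $p$ is the only vertex fixed by $H_p$.

\subsection{From isomorphisms to quasi-isometries}
Set $\Gamma=\pi_1(X(\Z/3))$. Let $\wt X$ be the universal cover of $X(\Z/3)$ and $T$ its tree. For a pattern $\Omega$, the covering $X(\Omega)\to X(\Z/3)$ is injective on each page. So $\pi_1(X(\Omega))$ is a subgroup of $\Gamma$ that contains the normal subgroup $K$ generated by all page stabilizers.

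We use the following standard consequence of the Bestvina--Paulin limit construction and of Rips' theory of actions on real trees; see \cite{RS} and \cite[Theorem 9.5]{BF}.

\begin{teo}\label{finite}
Let $A$ be a finitely presented group that fixes a vertex whenever it acts on a tree with cyclic edge stabilizers. Then there are only finitely many conjugacy classes of injective homomorphisms from $A$ to a given torsion-free word-hyperbolic group.
\end{teo}

The theorem applies to the group $A<K$ generated by the stabilizers of the pages of a finite subtree of $T$. Indeed, $A$ acts cocompactly on the union of the translates of the subtree, with finitely presented stabilizers, so it is finitely presented. Suppose that $A$ acts on a tree with cyclic edge stabilizers. Each page stabilizer fixes a vertex by Lemma~\ref{fix}. The stabilizers of adjacent pages share a non-cyclic subgroup, so they fix the same vertex. Hence $A$ fixes a vertex.

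\begin{lemma}\label{qi}
Let $\varphi\colon\Lambda\to\Lambda'$ be an isomorphism between subgroups of $\Gamma$ that contain $K$. There is a quasi-isometry $\Phi$ of $\Gamma$ with $\Phi(\lambda x)=\varphi(\lambda)\Phi(x)$ for all $\lambda\in\Lambda$ and $x\in\Gamma$.
\end{lemma}

\begin{proof}
Identify $H$ with one page stabilizer, and choose a representative of each conjugacy class of embeddings $H\to\Gamma$. For $x\in\Gamma$ define $\varphi_x\colon K\to\Gamma$ by $\varphi_x(h)=\varphi(xhx^{-1})$. By $(*)$ there is a unique $\Phi(x)\in\Gamma$ such that the embedding $h\mapsto\Phi(x)^{-1}\varphi_x(h)\Phi(x)$ of $H$ is one of the representatives. Uniqueness gives the equivariance of $\Phi$.

Let $s$ belong to a finite symmetric generating set of $\Gamma$. Take a group $A$ as above that contains $H$ and $sHs^{-1}$. Since $\varphi_{xs}(h)=\varphi_x(shs^{-1})$, the element $\Phi(x)^{-1}\Phi(xs)$ depends only on the conjugacy class of $\varphi_x|_A$. By Theorem~\ref{finite} it takes finitely many values. So $\Phi$ is Lipschitz for the word metric.

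Let $\Psi$ be the map obtained in the same way from $\varphi^{-1}$. Then $\Theta=\Psi\Phi$ is Lipschitz and commutes with left multiplication by $K$. For $x\in\Gamma$ put $y=x^{-1}\Theta(x)$. For $h\in H$ we have $\Theta(xh)=xhx^{-1}\Theta(x)$, that is,
\[
y^{-1}hy=\Theta(x)^{-1}\Theta(xh).
\]
When $h$ ranges over a finite generating set of $H$, the right-hand side has length bounded independently of $x$. By $(*)$ these conjugates determine $y$, so $y$ takes finitely many values. Thus $\Psi\Phi$ is at bounded distance from the identity. The same holds for $\Phi\Psi$.
\end{proof}

\subsection{From quasi-isometries to isomorphisms of patterns}
Consider the $\Gamma$-module $D=H^d_c(\wt X;\Z/2)$. Computing with simplicial cochains, we see that $D$ has one generator for each page and one relation $r_b=p+p'+p''$ for each binding $b$, where $p,p',p''$ are the three pages adjacent to $b$.

\begin{lemma}\label{module}
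Every page is non-zero in $D$. An element of $\Gamma$ that fixes a non-zero class of $D$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a finite set of bindings and let $b\in\mathcal B$. Each of the three components of $T\setminus\{b\}$ contains a page adjacent to exactly one member of $\mathcal B$: among its pages adjacent to $\mathcal B$, take one farthest from $b$. So the support of $\sum_{b'\in\mathcal B}r_{b'}$ meets all three components. This proves the first assertion.

Suppose that $\gamma$ translates along an axis of $T$ and fixes the class of a finite sum of pages $c$. Let $T_c$ be the subtree spanned by the support of $c$. Choose $i$ such that $T_c$ and $\gamma^iT_c$ are at distance greater than $2$, and write $c+\gamma^ic=\sum_{b\in\mathcal B}r_b$. For each $b\in\mathcal B$, one of the supports of $c$ and $\gamma^ic$ meets two components of $T\setminus\{b\}$. Hence $b$ lies in $T_c$ or in $\gamma^iT_c$. It follows that $c=\sum_{b\in\mathcal B\cap T_c}r_b$, so the class of $c$ vanishes.
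\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
Regard the isomorphism as a map $\varphi\colon\Lambda\to\Lambda'$ between subgroups of $\Gamma$. Lemma~\ref{qi} gives a quasi-isometry of $\wt X$. Since $\wt X$ is a cocompact CAT$(-1)$ complex, every quasi-isometry is at bounded distance from a continuous one. Continuous quasi-isometries at bounded distance are properly homotopic along geodesics. We therefore get an automorphism of $D$ that intertwines the actions of $\lambda$ and $\varphi(\lambda)$ for all $\lambda\in\Lambda$.

Let $p$ be a page. The group $H_p$ fixes a non-zero class of $D$, and so $\varphi(H_p)$ does too. By Lemma~\ref{module} each element of $\varphi(H_p)$ fixes a vertex of $T$. This group is finitely generated, so it fixes a vertex \cite[I.6.5]{Se}, and hence lies in $H_q$ for some page $q$. Likewise $\varphi^{-1}(H_q)\subset H_{p'}$ for some page $p'$. Then $H_p\subset H_{p'}$, so $p=p'$ and $\varphi(H_p)=H_q$. Thus $\varphi$ permutes the page stabilizers. It also permutes the binding stabilizers, since these are the non-trivial intersections of two distinct page stabilizers.

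The isomorphism $H_p\to H_q$ therefore matches up the boundary subgroups. So it is induced by a self-homotopy equivalence of the pair $(P,\partial P)$. We double this map and apply Mostow rigidity to the double of $P$, a closed hyperbolic manifold of dimension $d\geqslant3$. We obtain an isometry of $\HH^d$ that induces $\varphi\colon H_p\to H_q$. It matches the limit sets, so it restricts to an isometry $p\to q$.

An equivariant isometry between two pages, or between two bindings, is unique. Hence these isometries fit together to a $\varphi$-equivariant homeomorphism of $\wt X$. It descends to a homeomorphism $X(\Omega)\to X(\Omega')$ of the form $(\omega,x)\mapsto(a\omega,\sigma_\omega x)$, with $\sigma_\omega\in\Isom(P)$. If $\omega$ and $\omega'$ share a $j$-binding, then $\sigma_\omega$ and $\sigma_{\omega'}$ agree on $\Sigma_j$, and so are equal. By connectedness $\sigma_\omega$ does not depend on $\omega$. If $\tau$ is the permutation it induces on the boundary components, then $(a,\tau)$ is an isomorphism of patterns.
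\end{proof}

\section{From homotopy to isotopy}\label{s:isotopy}

In this section $\Omega$ is a loose pattern, $M=M(\Omega)$ is described by \eqref{model}, and $I=[0,1]$.

\subsection{An exhaustion}
Call $Y\subset\Omega$ \emph{convex} if it contains every element of $\Omega$ that lies between two of its elements in the forest $\mathcal F$. Every finite set lies in a finite convex one. So there are finite convex sets $\emptyset=Y_0\subset Y_1\subset\cdots$ with union $\Omega$, such that $Y_{i+1}$ contains every binding that meets $Y_i$. Let $C_i\subset M$ be the image of $Y_i\times P\times[-i,i]$, and set
\[
U_i=M\setminus\inte C_i,\qquad W_{i,l}=U_i\cap C_l\quad(l>i).
\]
Near the tripod of a $j$-binding, $C_i$ is the product of $\Sigma_j$ with a polygonal subsurface of a surface. So $C_i$ is a compact $n$-dimensional submanifold, smooth after rounding corners. We have $C_i\subset\inte C_{i+1}$ and $\bigcup C_i=M$.

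Let $A$ be one of $U_i$, $W_{i,l}$ and $\partial C_l$. The \emph{columns} of $A$ are the closures of the components of its part over $\inte P$. Each has the form $\omega\times P\times J$, with $J$ an interval or a point. The part of $A$ over $\Sigma_j$ is the product of $\Sigma_j$ with a forest. Let $S(A)$ be the set of columns, two of them being $j$-equivalent if they meet the same component of this product. Collapsing the intervals $J$ and the trees of the forests gives a homotopy equivalence
\[
A\longrightarrow Z(S(A)),
\]
which is compatible with inclusions. So the components of $A$ are aspherical and their fundamental groups satisfy $(*)$. These groups are word-hyperbolic when $A$ is compact.

The manifold $U_i$ has one column over each $\omega\notin Y_i$. Over each $\omega\in Y_i$ it has an upper column $\omega^+$ and a lower column $\omega^-$. We use the same notation for $W_{i,l}$ and $\partial C_l$.

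The next lemma is the reason for requiring looseness.

\begin{lemma}\label{onto}
The inclusion $\partial C_l\to W_{i,l}$ is bijective on components and surjective on their fundamental groups.
\end{lemma}

\begin{proof}
First let $Y\supsetneq Y_i$ be finite. We claim that some $\omega\in Y\setminus Y_i$ is the only element of $Y$ in one of its bindings. Take a tree of $\mathcal F$ that meets $Y\setminus Y_i$. Root it at an element of $Y_i$ if it contains one, and at any element of $\Omega$ otherwise. Let $\omega$ be an element of $Y\setminus Y_i$ in this tree at maximal distance from the root. As $k\geqslant5$, some binding of $\omega$ in $\mathcal F$ leads away from the root. Its other two elements are not in $Y\setminus Y_i$ by maximality, and are not in $Y_i$ by convexity. This proves the claim.

So we can list $Y_l\setminus Y_i$ as $\omega_1,\omega_2,\dots$, in such a way that each $\omega_r$ has a binding whose other members in $Y_l$ come earlier in the list.

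The columns of $\partial C_l$ are the $\omega^\pm$ with $\omega\in Y_l$. Their $j$-equivalence classes are the pairs $\{\omega^+,\eta^-\}$, where $\eta$ is the first of $s_j\omega,\,s_j^2\omega,\,\omega$ that lies in $Y_l$. The book of $W_{i,l}$ is obtained from the book of $\partial C_l$ by identifying the pages $\omega_r^+$ and $\omega_r^-$ for every $r$. Indeed, over a $j$-binding contained in $Y_l$ the relation is generated in both cases by $\omega^+\sim_j(s_j\omega)^-$. Any other binding that meets $Y_l$ misses $Y_i$, and gives a single class in both cases.

Perform these identifications in the order of the list. When the turn of $\omega_r$ comes, the pages $\omega_r^+$ and $\omega_r^-$ are already glued along some $\Sigma_j$, by the choice of the order. So any two points that are identified at this step are joined by a path, going to $\Sigma_j$ in one page and back in the other, whose image is a null-homotopic loop. Such an identification is bijective on components and surjective on fundamental groups.
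\end{proof}

\subsection{Homotopies near infinity}

\begin{lemma}\label{hom}
Let $g_0,g_1\colon A\to Z$ be maps between manifolds, where the components of $Z$ are aspherical and their fundamental groups satisfy $(*)$. Call $B\subset A$ \emph{large} if, for each component of $B$, the image of its fundamental group under $g_0$ is non-abelian.
\begin{enumerate}
\item If $g_0$ and $g_1$ are homotopic and agree on a large closed subset $B$ that is an ANR, then they are homotopic relative to $B$.
\item Let $A$ be triangulated and covered by a locally finite family of subpolyhedra with large pairwise intersections. If $g_0$ and $g_1$ are homotopic on each member, then they are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
The tracks of a homotopy form a natural isomorphism between the functors that $g_0$ and $g_1$ induce on fundamental groupoids. As $Z$ is aspherical, obstruction theory realizes every such isomorphism by a homotopy, which can be taken stationary on $B$ if the isomorphism is the identity there. On a large set there is at most one natural isomorphism, because two of them differ by elements of centralizers that are trivial by $(*)$. This proves (1). It also shows that the isomorphisms given in (2) agree on the overlaps, and so define one on $A$.
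\end{proof}

\begin{lemma}\label{lift}
Let $\rho\colon Z(S)\to Z(\Omega)$ be induced by a map $S\to\Omega$ that respects the equivalence relations. Let $g\colon P\to Z(S)$ be such that $\rho g$ is homotopic to the inclusion of the page $\omega$. Then $g$ is homotopic to the inclusion of a page lying over $\omega$.
\end{lemma}

\begin{proof}
We may assume that $Z(S)$ is connected. The group $H$ acts on the trees of the two books through $g_*$ and $\rho_*g_*$, and $\rho$ induces an equivariant map between these trees. On the second tree $H$ acts as the stabilizer of a page $p$ over $\omega$. An edge stabilizer of the first action fixes both $p$ and some binding of the second tree, so it lies in a boundary subgroup. By Lemma~\ref{fix}, $H$ fixes a vertex $q$ of the first tree. Its image must be $p$, so $q$ is a page. Since $\rho_*$ maps $H_q$ isomorphically onto $H_p$, the homomorphism $g_*$ is the one induced by the inclusion of the corresponding page of $Z(S)$. The conclusion follows by asphericity.
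\end{proof}

The cyclic order of the pages around a binding enters in the next result.

\begin{prop}\label{ends}
Let $f$ be a homeomorphism of $M$ homotopic to the identity. For each $i$ and all sufficiently large $m$, we have $f(U_m)\subset U_i$, and $f|_{U_m}$ is homotopic in $U_i$ to the inclusion.
\end{prop}

\begin{proof}
Take $m>i+1$ with $f(U_m)\subset U_{i+1}$. Let $c$ be a column of $U_m$ over $\omega$. Apply Lemma~\ref{lift} to $S(U_{i+1})\to\Omega$. It shows that $f|_c$ is homotopic in $U_{i+1}$ to a map that preserves the $P$-coordinate and has image in some column $c'$ of $U_{i+1}$ over $\omega$. We claim that $c$ and $c'$ lie in the same column of $U_i$.

This is clear if $\omega\notin Y_i$. Let $\omega\in Y_i$ and write $s=s_1$. The $1$-binding of $\omega$ lies in $Y_{i+1}$, so the six columns of $U_{i+1}$ over it form the three $1$-equivalence classes
\[
\{\omega^+,(s\omega)^-\},\qquad\{(s\omega)^+,(s^2\omega)^-\},\qquad\{(s^2\omega)^+,\omega^-\}.
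\]
The columns $c_1=\omega^+$ and $c_2=(s\omega)^-$ of $U_m$ share a copy of $\Sigma_1$. So the copies of $\Sigma_1$ in $c_1'$ and $c_2'$ are freely homotopic in $U_{i+1}$. A non-trivial element fixes at most one binding of the universal cover of a book, and therefore $c_1'\sim_1c_2'$. Only the first class above contains both a column over $\omega$ and a column over $s\omega$. Hence $c_1'=\omega^+$. The same argument with the pair $(s^2\omega)^+,\omega^-$ settles the case $c=\omega^-$, and proves the claim.

Thus $f$ is homotopic in $U_i$ to the inclusion on each column of $U_m$. Every component of the intersection of two columns contains a copy of some $\Sigma_j$, which is $\pi_1$-injective in $M$. So Lemma~\ref{hom}(2) applies.
\end{proof}

\subsection{Pseudo-isotopies}
From now on $n\geqslant5$. Word-hyperbolic groups satisfy the Farrell--Jones conjectures in $K$- and $L$-theory, by Bartels, L\"uck and Reich \cite{BLR} and Bartels and L\"uck \cite{BaLu}. We need two consequences. For the first, in the presence of boundary, see \cite{DH}.

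\begin{teo}\label{borel}
Let $W$ be a compact connected aspherical manifold of dimension at least $5$ with word-hyperbolic fundamental group $\pi$.
\begin{enumerate}
\item If $W'$ is a compact manifold, every homotopy equivalence $W'\to W$ that restricts to a homeomorphism $\partial W'\to\partial W$ is homotopic relative to $\partial W'$ to a homeomorphism.
\item The group $\Wh_2(\pi)$ vanishes.
\end{enumerate}
\end{teo}

A \emph{pseudo-isotopy} of $W$ is a homeomorphism of $W\times I$ that is the identity on $W\times0\cup\partial W\times I$. It is \emph{supported} in $A\subset W$ if it is the identity outside $A\times I$. Two pseudo-isotopies are \emph{equivalent} if they are joined by a path of pseudo-isotopies.

\begin{prop}\label{push}
Let $W$ be as in Theorem~\ref{borel} and smooth. Let $N$ be a collar of a component of $\partial W$ such that $\pi_1(N)\to\pi$ is onto. Then every pseudo-isotopy $F$ of $W$ is equivalent to one supported in $N$.
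\end{prop}

\begin{proof}
We may assume that $F$ is the identity near $W\times0\cup\partial W\times I$. Pulling back the smooth structure of $W\times I$ by $F$ gives a concordance of smooth structures on $W$, constant near $\partial W$. In dimension at least $5$, such a concordance is isotopic to the product one relative to $W\times0\cup\partial W\times I$ \cite[Essay I, Theorem 4.1]{KS}. So we may assume that $F$ is a diffeomorphism.

Suppose first that $\dim W\geqslant6$, and let $\mathcal P(W)$ be the space of smooth pseudo-isotopies. The theorem of Hatcher and Wagoner \cite{HW}, in the form given by Igusa \cite{Ig}, provides a natural exact sequence
\[
\Wh_1^+(\pi;\Z/2\oplus\pi_2(W))\longrightarrow\pi_0\mathcal P(W)\longrightarrow\Wh_2(\pi).
\]
The last group vanishes. Since $\pi_2(W)=0$, the first is the $\Z/2$-vector space on the non-trivial conjugacy classes of $\pi$, and the corresponding group for $N$ maps onto it. Hence $\pi_0\mathcal P(N)\to\pi_0\mathcal P(W)$ is onto, as required.

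For $\dim W=5$ we do not have this sequence, and we argue directly in four steps.

\smallskip
\emph{Step 1: a path of attaching spheres.} Represent $F$, as in \cite{Ce,HW}, by a path of functions and gradient-like fields on $W\times I$. The path starts at the vertical field and ends at a field whose trajectories are the arcs $F(x\times I)$. Since $\Wh_2(\pi)=0$, the path can be chosen so that its graphic consists of nested eyes of indices $i$ and $i+1$, for some $i\in\{2,3\}$, with independent births and deaths and no handle slides \cite{HW}; see also the account in \cite{Si}. Turning $W\times I$ upside down gives an involution on pseudo-isotopies that preserves supports and exchanges the two values of $i$. So we may take $i=2$.

In terms of handles, some cancelling pairs of $2$- and $3$-handles are born, the attaching maps move by an isotopy, and the same pairs cancel. Conjugating the path by an isotopy of $W$ does not change the equivalence class of $F$, so we may keep the $2$-handles fixed. Let $L\subset W$ be the trivial link along which they are attached. Let $V$ be the level above them, and let $B\subset V$ be the union of their belt $3$-spheres. The flow identifies $W\setminus L$ with $V\setminus B$, and the inclusions of this set induce isomorphisms with $\pi_1(W)$ and $\pi_1(V)$.

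The attaching spheres of the $3$-handles describe an isotopy
\[
a\colon\Big(\bigsqcup S^2\Big)\times I\longrightarrow V
\]
which begins and ends in cancelling position with $B$. By the uniqueness lemmas for births and deaths \cite{Ce,HW}, the class of $F$ is unchanged if we perturb $a$ slightly. It is also unchanged if we carry out the births and deaths by altering the field only in arbitrarily small neighbourhoods of the trajectories that join the cancelling pairs.

\smallskip
\emph{Step 2: reduction to a free group.} Make $a$ generic. As a map from dimension $3$ to dimension $5$, it then has double curves, isolated Whitney umbrellas and no triple points. It is transverse to $B$, and $B$ misses the closures of the double curves. So $J=B\cup\operatorname{im}(a)$ is obtained from a disjoint union of copies of $S^3$ and $S^2\times I$ by identifying points under an involution of a compact $1$-dimensional submanifold. By van Kampen's theorem, the fundamental group of each component of $J$ is a free product of a free group and groups of order $2$. Since $\pi$ is torsion-free, the map from this group to $\pi$ factors through a free group.

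Let $V'$ be an open neighbourhood of $J$ that deforms into $J$ within $V$. Then $O=L\cup(V'\setminus B)$ is open in $W$. Removing $L$ does not affect its fundamental groups. So on each component of $O$ the map to $\pi$ factors through a free group. Choose a compact $5$-dimensional submanifold $W_1\subset O\cap\inte W$ whose interior contains the compact set $L\cup(J\setminus B)$.

By Step 1 we may assume that, at all times, the trajectories that start in $(W\setminus\inte W_1)\times0$ reach $W\times1$. They define a path of embeddings of $(W\setminus\inte W_1)\times I$ in $W\times I$, from the inclusion to the restriction of $F$. By isotopy extension, $F$ is equivalent to a pseudo-isotopy supported in $W_1$.

\smallskip
\emph{Step 3: reduction to a $2$-complex.} Take a handle decomposition of $W_1$, and let $W_2$ be the union of the handles of index at most $2$. The cocores of the other handles are discs of codimension at least $3$. By Hudson's theorem \cite{Hu}, a concordance of such a disc, fixed on its boundary, is straightened by a path of ambient pseudo-isotopies. By uniqueness of tubular neighbourhoods the same holds for the whole handle. Treating these handles one at a time, in decreasing order of index, we make $F$ supported in $W_2$.

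The manifold $W_2$ is a regular neighbourhood of a $2$-complex $E$. By Step 2, the maps from the fundamental groups of $E$ to $\pi$ lift to $\pi_1(N)$. Since $E$ is $2$-dimensional and $W$ is aspherical, $E$ can be homotoped into $\inte N$.

\smallskip
\emph{Step 4: engulfing} (compare \cite{Ze}). Call a compact set \emph{engulfed} if an isotopy of $W$ fixing $\partial W$ carries it into $\inte N$. Let $e_t$ be a piecewise linear homotopy in general position from an embedding of $E$ in $\inte N$ to the inclusion. Each $e_t$ is an embedding, except at finitely many times when two open triangles cross at one point. Between these times, $e_t(E)$ moves by an ambient isotopy, because the codimension is $3$.

Let $t$ and $t'$ be just before and just after a crossing. Then $e_{t'}(E)$ lies in a regular neighbourhood of $e_t(E)\cup\alpha$, where $\alpha$ is a short arc joining the two sheets. Suppose that $e_t(E)$ has been moved into $\inte N$. As $\pi_1(N)\to\pi$ is onto, $\alpha$ can be homotoped into $\inte N$ relative to its ends. Since $2+2<5$, general position lets us achieve this by an ambient isotopy that fixes $e_t(E)$. So $e_t(E)\cup\alpha$ is engulfed, and hence so are its regular neighbourhoods and $e_{t'}(E)$.

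By induction $E$ is engulfed, and so is $W_2$. Conjugating $F$ by the engulfing isotopy gives an equivalent pseudo-isotopy supported in $N$.
\end{proof}

\subsection{Construction of the isotopy}

\begin{lemma}\label{compact}
Let $f$ be a homeomorphism of $M$ homotopic to the identity. For every $i\geqslant1$ there are $l>i$ and a homeomorphism $h$ of $M$ that equals $f$ on $C_i$ and the identity on $U_l$.
\end{lemma}

\begin{proof}
Set $U=U_i$ and $U'=f(U)$. By Proposition~\ref{ends} there is $m$ such that the restrictions of $f$ and $f^{-1}$ to $U_m$ are homotopic to the inclusion within the interior of $U\cap U'$. By homotopy extension, $f\colon U\to U'$ and its inverse are homotopic, relative to the boundaries, to maps $g\colon U\to U'$ and $g'\colon U'\to U$ that are the identity on $U_m$.

The compositions $g'g$ and $gg'$ are homotopic to the identities of $U$ and $U'$. Each component of $U_m$ contains a copy of $P$, so by Lemma~\ref{hom}(1) these homotopies can be taken stationary on $U_m$. Choose $l>m$ so that $\inte C_l$ contains the images of the compact sets $U\cap C_m$ and $U'\cap C_m$ under these maps and homotopies. Then $g$ restricts to a homotopy equivalence
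\[
W_{i,l}=U\cap C_l\longrightarrow U'\cap C_l,
\]
equal to $f$ on $\partial C_i$ and to the identity on $\partial C_l$. By Theorem~\ref{borel}(1), applied to each component, there is a homeomorphism with the same boundary values. Extend it by $f$ on $C_i$ and by the identity on $U_l$.
\end{proof}

\begin{lemma}\label{step}
Let $f$ be a homeomorphism of $M$ that is homotopic to the identity and equal to the identity on $C_i$. Then $f$ is isotopic relative to $C_i$ to a homeomorphism equal to the identity on $C_{i+1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{compact} gives $l>i+1$ and a homeomorphism $h$ equal to $f$ on $C_{i+1}$ and to the identity on $U_l$. It restricts to a homeomorphism of $W=W_{i,l}$ that fixes $\partial W$ pointwise. By Lemma~\ref{onto}, this restriction preserves each component of $W$ and acts trivially on its fundamental group. So it is homotopic to the identity. Each component of $\partial W$ contains a copy of $P$, so by Lemma~\ref{hom}(1) there is a homotopy $h_t$ from the identity to $h|_W$ relative to $\partial W$.

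The map $(x,t)\mapsto(h_t(x),t)$ is a self-homotopy equivalence of $W\times I$ and a homeomorphism on the boundary. By Theorem~\ref{borel}(1), $h|_W$ is therefore the end of a pseudo-isotopy. Let $N$ be a collar of $\partial C_l$ in $W$ disjoint from $C_{i+1}$. By Lemma~\ref{onto} we can apply Proposition~\ref{push} to each component of $W$. It shows that $h$ is isotopic, relative to $C_i\cup U_l$, to a homeomorphism $h'$ supported in $N$. Then $h'h^{-1}f$ is isotopic to $f$ relative to $C_i$, and is the identity on $C_{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{C}]
Starting from $C_0=\emptyset$, apply Lemma~\ref{step} repeatedly. Run the isotopy relative to $C_i$ during the time interval $[1-2^{-i},1-2^{-i-1}]$, and put the identity at time $1$. On $C_i$, the resulting family of homeomorphisms is the identity from time $1-2^{-i}$ on. The interiors of the $C_i$ cover $M$, so the family is continuous on $M\times I$. It is the required isotopy.
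\end{proof}

\begin{rem}
The assumption $n\geqslant5$ was used only through Theorem~\ref{borel}(1) and Proposition~\ref{push}. The four-dimensional analogue of the former is false in general according to the recent preprint \cite{OA}. We do not know whether Proposition~\ref{C}, or Theorem~\ref{main}, holds for $n=4$.
\end{rem}

\end{document}
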